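\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NG}{\mathcal N_G}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Cy}{\mathcal C}
\newcommand{\lP}{\underline P}
\newcommand{\lG}{\underline G}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bm}{\bar m}

\begin{document}

\title{\textbf{The Exact Order of the Berry--Esseen Bound\\ for Peng's Central Limit Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
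We determine the worst-case rate of convergence in the one-dimensional central limit theorem under sublinear expectations, for Lipschitz tests and a finite third absolute moment, over the whole range $0\le\alpha\le\beta$ of lower and upper variances. The rate is $(\log n)^\theta/\sqrt n$. If $\alpha>0$, then $\theta=\max\{1/2,1-3/\gamma\}<1$, where $\gamma=\gamma(\beta/\alpha)$ is the lower small-ball exponent of the $G$-normal distribution. Thus the logarithm in Song's bound $(1+\log n)/\sqrt n$ can always be reduced but never removed. If $\alpha=0$, then $\theta=0$: the classical rate $n^{-1/2}$ holds, in place of the known rate $n^{-1/6}$. Matching lower bounds are proved in every case.
\end{abstract}

\textbf{Keywords}: central limit theorem; sublinear expectation; $G$-heat equation; anomalous exponent; optimal stopping

\textbf{MSC classification}: 60F05; 60G40; 35K55

\section{Introduction and main result}

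Under a sublinear expectation, normalized i.i.d.\ sums converge to a $G$-normal law \cite{Peng}. Consider Lipschitz tests and a finite third moment. For positive lower variance, Song \cite{Song2020} obtained a polynomial rate with an unspecified exponent. In \cite{Song2026} he proved that the second derivative of the $G$-heat semigroup is Lipschitz and deduced the rate $(1+\log n)/\sqrt n$, leaving open whether the logarithm is needed. That paper is our starting point. When the lower variance may vanish, the best rate we know of is Krylov's $n^{-1/6}$ \cite{Krylov}; see also Huang and Liang \cite{HL}. Krylov obtains $n^{-1/4}$ when fourth moments are bounded and third moments vanish. Logarithmic losses also occur in the martingale central limit theorem; see \cite{Bolthausen,Rollin}.

We work in the setting of \cite{Song2026}, except that the lower variance may be zero. The sequence $(X_i)$ is i.i.d.\ in Peng's sense under a sublinear expectation $\hE$. Its marginal law is $\hE[f(X_1)]=\sup_{\mu\in\Theta}\int f\,d\mu$, where $\Theta$ is a weakly compact set of probability measures, and this formula is valid for bounded Lipschitz $f$ and for the moments below. Assume
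\begin{equation}\label{ass}
\hE[X_1]=\hE[-X_1]=0,\qquad \alpha:=-\hE[-X_1^2]\ge0,\qquad \beta:=\hE[X_1^2]>0,\qquad m_3:=\hE[|X_1|^3]<\infty .
\end{equation}
Put $G(r)=\frac12(\beta r^+-\alpha r^-)$ and $W_n=n^{-1/2}\sum_{i\le n}X_i$. For bounded Lipschitz $\phi$, let $u(t,x)=P_t\phi(x)$ be the bounded viscosity solution of $u_t=G(u_{xx})$, $u(0,\cdot)=\phi$, and let $\NG[\phi]=P_1\phi(0)$.

Write $\lG(r)=-G(-r)$ and $\lP_tf=-P_t(-f)$. If $\alpha>0$, there is a unique $\gamma>0$ for which $\Phi_t=\lG(\Phi_{xx})$ has a solution
\begin{equation}\label{Phi}
\Phi(t,x)=t^{-\gamma/2}F(x/\sqrt t),\qquad 0<F(x)\le Ce^{-cx^2}.
\end{equation}
This result is due to Kamin, Peletier and V\'azquez \cite{KPV}; see also \cite[Theorem 1.1]{AT}. The number $\gamma$ depends only on $\beta/\alpha$. The lower $G$-normal probability of $[-\varepsilon,\varepsilon]$ has order $\varepsilon^\gamma$. Define
\[
\theta=\max\Big\{\frac12,\ 1-\frac3\gamma\Big\}\quad\text{if }\alpha>0,\qquad\qquad \theta=0\quad\text{if }\alpha=0 .
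\]

\begin{theorem}[Exact order of convergence]\label{main}
Let $0\le\alpha\le\beta$ and $\beta>0$. There are constants $C,c>0$, depending only on $\alpha/\beta$, with the following properties.

\textup{(i)} Under \eqref{ass}, for every bounded Lipschitz $\phi$ and every $n\ge1$,
\[
\big|\hE[\phi(W_n)]-\NG[\phi]\big|\le C\Lip(\phi)\,\frac{m_3}{\beta}\,\frac{(1+\log n)^\theta}{\sqrt n}.
\]

\textup{(ii)} There is an i.i.d.\ sequence satisfying \eqref{ass}, with these $\alpha,\beta$ and with $m_3\le3\beta^{3/2}$, such that for all large $n$
\[
\sup_{\phi\ \mathrm{bounded},\ \Lip(\phi)\le1}\big|\hE[\phi(W_n)]-\NG[\phi]\big|\ge c\sqrt\beta\,\frac{(\log n)^\theta}{\sqrt n}.
\]
\end{theorem}

By Section \ref{selfsim}, the rate is $\sqrt{(\log n)/n}$ when $\beta/\alpha\le29$, while $\theta>1/2$ when $60\le\beta/\alpha<\infty$. Moreover $\theta\to1$ as $\alpha\downarrow0$, although $\theta=0$ at $\alpha=0$.

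The bound in \cite{Song2026} allows an error of order $n^{-1/2}$ on each of about $\log n$ dyadic time scales. We show that these errors cannot all be large. Along a nearly optimal control, $u_x$ is almost a bounded martingale, so the curvatures met on the different scales are square summable. This accounts for the exponent $1/2$. A third moment also permits rare long jumps into regions that the diffusion avoids, and these account for $1-3/\gamma$. When $\alpha=0$, the function $u_t$ is nonnegative and the errors become summable.

\section{Local regularity of the $G$-heat equation}

\subsection{Normalization and known results}
By scaling we take $\beta=1$, write $m=m_3\ge1$, and drop the factor $n^{-1/2}$. Set
\[
Tf(x)=\sup_{\mu\in\Theta}\int f(x+y)\,\mu(dy),\qquad N=\log n,\qquad w=u_t .
\]
Each $\mu\in\Theta$ is centered, with variance $\sigma_\mu^2\in[\alpha,1]$, and both endpoints are attained. Part (i) of the theorem says that
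\begin{equation}\label{goal}
|T^n\phi(0)-u(n,0)|\le Cm(1+N)^\theta\qquad\text{when }\Lip(\phi)\le1 .
\end{equation}
The left side is at most $2\sqrt n$, so we may take $n$ large. Constants $C,c$ depend only on $\alpha$ unless stated otherwise.

We use the standard representation of $P_t\phi(x)$ as the supremum of $\E\phi(x+M_t)$ over continuous martingales $M$ starting at $0$ with $d\langle M\rangle/dt\in[\alpha,1]$. By scaling, for $\Lip(\phi)\le1$,
\begin{equation}\label{sqrt}
|u(t,x)-u(s,x)|\le|\sqrt t-\sqrt s|,\qquad |w|\le 1/(2\sqrt t).
\end{equation}

For $\alpha>0$ we take two results from \cite{Song2026}. First, its Theorem 1.1 gives
\begin{equation}\label{song}
\|T^kf-P_kf\|_\infty\le CmN\Lip(f),\qquad 0\le k\le n .
\end{equation}
Second, its Section 2 shows that $u$ is classical for $t>0$. Let $G_\varepsilon$ be the mollification of $G$ at scale $\varepsilon$, normalized by $G_\varepsilon(0)=0$. The smooth solutions of $u^\varepsilon_t=G_\varepsilon(u^\varepsilon_{xx})$ with mollified data satisfy $|u^\varepsilon_{xx}|\le\Lip(\phi)/\sqrt{\alpha t}$. They converge to $u$ locally uniformly for $t>0$, together with $u^\varepsilon_t,u^\varepsilon_x,u^\varepsilon_{xx}$.

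\subsection{Estimates in a cylinder}
We need local estimates that survive at $\alpha=0$. The two-point argument below goes back to Kruzhkov \cite{Kruzhkov}; a global version is \cite[Lemma 2.1]{Song2026}.

\begin{lemma}\label{barrier}
Let $z_t=az_{xx}$ classically in $[-2,0]\times[-3,3]$, with $0\le a\le1/2$ and $|z|\le M$. Let $\eta\ge0$ and $0<\lambda\le1$. Suppose that $a(t,x)+a(t,y)\ge\lambda$ whenever $|z(t,y)-z(t,x)|>\eta$. Then, with an absolute constant $C$,
\[
|z(s,y)-z(0,0)|\le2\eta+C\lambda^{-1}M(|y|+|s|^{1/2}).
\]
\end{lemma}
\begin{proof}
For $-1\le t\le0$, $|x|\le1$ and $d=y-x\in[0,1]$, consider
\[
Z=\pm\big(z(t,y)-z(t,x)\big)-\eta-2M\big(x^2-t+2\lambda^{-1}(2d-d^2)\big).
\]
It is nonpositive on the parabolic boundary. At a positive maximum we would have
\[
0\le Z_t-a(t,x)Z_{xx}-a(t,y)Z_{yy}\le2M(2-4)<0.
\]
So $Z\le0$. By reflection and translation in time, $|z(s,y)-z(s,0)|\le\eta+K|y|$ for $-1\le s\le0$ and $|y|\le1$, where $K=8M/\lambda$.

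For $0<h\le1$, compare $z$ on $[-h,0]\times[-1,1]$ with
$z(-h,0)\pm\big(\eta+K\sqrt h+K(x^2+t+h)/\sqrt h\big)$.
This gives $|z(0,0)-z(-h,0)|\le\eta+2K\sqrt h$. For $|y|>1$ or $|s|>1$ the claim is trivial.
\end{proof}

Let $\Cy(t,x)=[t/2,t]\times[x-\sqrt t,x+\sqrt t]$, and let $H_t$ be the heat semigroup generated by $\frac12\partial_x^2$.

\begin{lemma}\label{local}
Let $\alpha\ge0$ and $\Lip(\phi)\le1$. Then $w$ is continuous for $t>0$, and
\begin{equation}\label{wlip}
|w(s,y)-w(t,x)|\le C\,\frac{|y-x|+\sqrt{t-s}}{\sqrt t}\,\sup_{\Cy(t,x)}|w|,\qquad (s,y)\in\Cy(t,x).
\end{equation}
If $\alpha>0$, then $|w(t+s,\cdot)|\le P_s|w(t,\cdot)|$, and for every affine function $\ell(x)$,
\begin{equation}\label{affine}
\sqrt t\,|u_x(t,x)-\ell'|+t|u_{xx}(t,x)|+t|w(t,x)|\le C\sup_{\Cy(t,x)}|u-\ell| .
\end{equation}
If $\alpha=0$, then $0\le w(t+s,\cdot)\le H_sw(t,\cdot)$, and $u_{xx}\le2w$ in distributions. Moreover $u_{xx}=2w$ on $\{u>\phi\}$ and $w=0$ on $\{u=\phi\}$.
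\end{lemma}
\begin{proof}
Let $\alpha>0$. Each of $u^\varepsilon-\ell$, $u^\varepsilon_x-\ell'$ and $w^\varepsilon=u^\varepsilon_t$ solves an equation $z_t=az_{xx}$ with $\alpha/2\le a\le1/2$. Apply Lemma \ref{barrier}, rescaled, with $\eta=0$ and $\lambda=\alpha$, and let $\varepsilon\to0$. The third function gives \eqref{wlip}. The first two, on nested cylinders, give \eqref{affine}. The bound on $|w(t+s,\cdot)|$ follows by applying $|P_sf-P_sg|\le P_s|f-g|$ to $u(t+h,\cdot)$ and $u(t,\cdot)$ and letting $h\downarrow0$.

To reach $\alpha=0$, note that the coefficient in the equation for $w^\varepsilon$ is $a=G_\varepsilon'(u_{xx}^\varepsilon)$. It equals $1/2$ wherever $w^\varepsilon>\varepsilon$. Also $w^\varepsilon\ge-\varepsilon-\sqrt{\alpha/t}$. Hence Lemma \ref{barrier} applies in $\Cy(t,x)$ with $\lambda=1/2$ and $\eta=2\varepsilon+\sqrt{2\alpha/t}$. So \eqref{wlip} holds with an absolute constant, up to the additive error $2\sqrt{2\alpha/t}$. In addition, $(w^\varepsilon-\varepsilon)^+$ is a subsolution of the heat equation, and $u_{xx}\le2G(u_{xx})=2w$.

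As $\alpha\downarrow0$, the solutions converge uniformly on bounded time intervals, by the martingale representation. By \eqref{sqrt} and the estimate just proved, their time derivatives converge locally uniformly. All the inequalities pass to the limit.

Finally, for $\alpha=0$ a time change gives $u(t,x)=\sup_{\tau\le t}\E\phi(x+B_\tau)$, the value of a Brownian optimal stopping problem. It is nondecreasing in $t$ and solves the heat equation on $\{u>\phi\}$. If $u(t,x)=\phi(x)$, then $u(\cdot,x)$ is constant on $[0,t]$, so $w(t,x)=0$.
\end{proof}

When $\alpha>0$, the function $u_{xx}=G^{-1}(w)$ obeys the same bounds as $w$, up to constants.

\subsection{The exponent $\gamma$}\label{selfsim}
Let $\alpha>0$. The profile in \eqref{Phi} is $C^2$ and solves $\lG(F'')+xF'/2+\gamma F/2=0$. By interior estimates, $F'$ and $F''$ also have Gaussian decay. For $\psi=e^{-x^2/\alpha}$ one has $\lG(\psi'')+x\psi'/2>0$ on $|x|>1$. So $c\psi-F$ has no positive maximum there, and therefore
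\begin{equation}\label{Flow}
F(x)\ge ce^{-x^2/\alpha}.
\end{equation}
By \cite[Theorem 1.2]{AT}, if $f\ge0$ is nonzero, continuous and compactly supported, then $t^{\gamma/2}\lP_tf(\sqrt t\,x)$ converges locally uniformly to a positive multiple of $F(x)$ as $t\to\infty$. Together with the strong maximum principle, this gives for each $K$
\begin{equation}\label{smallball}
\lP_t\big[(1-|\cdot|/\rho)^+\big](x)\ge c_K(\rho/\sqrt t)^\gamma,\qquad t\ge\rho^2/2,\quad |x|\le K\sqrt t .
\end{equation}

The exponent $\gamma$ is nondecreasing in $\beta/\alpha$ \cite[Section 3]{AT}, and some values are explicit. Let $f=\mathrm{He}_{2k-2}(x)e^{-x^2/2}$, where $\mathrm{He}_j$ are the probabilists' Hermite polynomials. Then $f''+xf'+(2k-1)f=0$ and $f''=\mathrm{He}_{2k}(x)e^{-x^2/2}$. Let $a$ and $b$ be the smallest and largest positive zeros of $\mathrm{He}_{2k}$, and take $\alpha=(a/b)^2$. Gluing $|f(x)|$ on $|x|\le a$ to a multiple of $f(x/\sqrt\alpha)$ on $|x|\ge a$ produces a positive $C^2$ profile with $\gamma=2k-1$. Thus $\gamma=5$ at $\beta/\alpha\approx29.06$, $\gamma=7$ at $\beta/\alpha\approx59.11$, and $\gamma\to\infty$ as $\alpha\downarrow0$.

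\section{Estimates along controlled walks}\label{walks}

We index time by the number of remaining steps. A \emph{walk} is a process $S_n,S_{n-1},\dots,S_0$ such that, given the past $\F_{k+1}$, the step $Y_k=S_k-S_{k+1}$ has a law in $\Theta$. Write $\sigma_k^2$ for its conditional variance. Walks start from $0$ unless stated otherwise. Then $T^n\phi(0)$ is the maximum of $\E\phi(S_0)$ over walks. The \emph{greedy} walk chooses at each step a law attaining $T[u(k,\cdot)](S_{k+1})$. Optimal and greedy walks exist by compactness and measurable selection.

In the rest of this section $\alpha>0$ and $\bg=\max\{\gamma,6\}$, so that $\theta=1-3/\bg$. By \eqref{song}, every walk satisfies
\begin{equation}\label{transfer}
\lP_kf(S_k)-CmN\Lip(f)\le\E[f(S_0)\mid\F_k]\le P_kf(S_k)+CmN\Lip(f).
\end{equation}

\subsection{A doubling inequality}
\begin{lemma}\label{doubling}
For a walk of $\ell\le n$ steps started at $x$, any $y\in\R$, and $1\le\rho\le r$,
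\[
\Big(\frac\rho r\Big)^{\bg}\PP(|S_0-y|\le r)\le C\Big[\PP(|S_0-y|\le\rho)+\Big(\frac{\rho}{\sqrt\ell+|x-y|}\Big)^{\bg}+\frac{mN}\rho\Big].
\]
\end{lemma}
\begin{proof}
Take $y=0$. Put $e=mN/\rho$, $\psi_r(z)=(1+z^2/r^2)^{-(\bg+1)/2}$ and $I(r)=(\rho/r)^{\bg}\E\psi_r(S_0)$. Since $|\psi_r''|\le C\psi_r/r^2$, comparison gives $c\psi_r\le\lP_t\psi_r\le P_t\psi_r\le C\psi_r$ for $t\le r^2$.

If $r^2>\ell$, then \eqref{transfer} yields
\begin{equation}\label{Iend}
I(r)\le C(\rho/r)^{\bg}\psi_r(x)+Ce\le C\big(\rho/(\sqrt\ell+|x|)\big)^{\bg}+Ce .
\end{equation}
If $r^2\le\ell$, let $k=\lfloor r^2\rfloor$ and $K\ge2$. On $|z|\ge Kr$ we have $\psi_r\le CK^{-\bg-1}\psi_{Kr}$. Using \eqref{transfer} in both directions, and then \eqref{smallball}, we get
\begin{align*}
\E\psi_r(S_0)&\le C\PP(|S_k|\le Kr)+CK^{-\bg-1}\E\psi_{Kr}(S_0)+Ce,\\
\PP(|S_k|\le Kr)&\le C_K(r/\rho)^{\bg}\big(\PP(|S_0|\le\rho)+e\big).
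\end{align*}
Hence $I(r)\le C_K(\PP(|S_0|\le\rho)+e)+CK^{-1}I(Kr)$. Fix $K\ge2C$ and iterate until \eqref{Iend} applies.
\end{proof}

\subsection{An energy estimate}
Define the one-step defect and the optimality gap by
\begin{align*}
D_k(x)&=\sup_{\mu\in\Theta}\Big|\int u(k,x+y)\,\mu(dy)-u(k,x)-\tfrac12\sigma_\mu^2u_{xx}(k,x)\Big|+|u(k+1,x)-u(k,x)-w(k,x)|,\\
g_k&=u(k+1,S_{k+1})-\E[u(k,S_k)\mid\F_{k+1}].
\end{align*}
The equation gives $|T[u(k,\cdot)]-u(k+1,\cdot)|\le D_k$, and hence $g_k\ge-D_k(S_{k+1})$. By \eqref{sqrt} and \eqref{wlip}, $D_k\le Cm/k$.

For $h>0$ let $z(k,x)=(u(k,x+h)-u(k,x))/h$ and $Z_k=z(k,S_k)\in[-1,1]$. The translate $S+h$ is also a walk, so
\begin{equation}\label{super}
\E[Z_k-Z_{k+1}\mid\F_{k+1}]\le(g_k+\|D_k\|_\infty)/h,
\end{equation}
and the right side is nonnegative.

Replacing $\phi$ by $P_{m^2}\phi$ changes each term in \eqref{goal} by at most $m$. We make this replacement from here to the end of Section \ref{upper}. Then $w$ is bounded and, for $\alpha>0$,
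\begin{equation}\label{crude}
D_k\le Cm/(k+m^2),\qquad k\ge0 .
\end{equation}
Call a walk \emph{nearly optimal} if $\E\sum_{k<n}g_k\le CmN$.

\begin{lemma}\label{energy}
For a nearly optimal walk and $h=mN$, we have $\sum_{h^2<k\le n}\E w(k,S_k)^2\le C$.
\end{lemma}
\begin{proof}
The function $\Psi(z)=z-z^2/4$ has derivative in $[1/2,3/2]$ on $[-1,1]$. With $\Delta_k=Z_k-Z_{k+1}$, inequality \eqref{super} gives
\[
\E\Psi(Z_k)-\E\Psi(Z_{k+1})\le\tfrac32h^{-1}\E(g_k+\|D_k\|_\infty)-\tfrac14\E\Delta_k^2 .
\]
Summing and using \eqref{crude}, we find $\sum_k\E\Delta_k^2\le C$. By \eqref{wlip},
\[
\Lip(z_x(k,\cdot))\le C/k,\qquad |z_x(k,x)-u_{xx}(k+1,x)|\le Ch/k .
\]
Therefore $\E[\Delta_kY_k\mid\F_{k+1}]=\sigma_k^2u_{xx}(k+1,S_{k+1})+O(h/k)$. Since $\alpha\le\sigma_k^2\le1$, the Cauchy--Schwarz inequality gives
$\E w(k+1,S_{k+1})^2\le C\E\Delta_k^2+Ch^2/k^2$. Sum over $k$.
\end{proof}

\subsection{A maximal inequality}
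Fix a nearly optimal walk, and let
\[
\mathcal J=\{j\in\mathbb N:\ mN^{2\bg+3}\le2^j\le\sqrt n\,N^{-\bg-1}\}.
\]
By Lemma \ref{energy}, for $j\in\mathcal J$ we can choose integers $t_j\in[4^j,2\cdot4^j]$ such that the numbers $\mathcal E_j=t_j\E w(t_j,S_{t_j})^2$ satisfy $\sum_{\mathcal J}\mathcal E_j\le C$. For other $j$ put $t_j=4^j$. Define a maximal function of Peetre type,
\[
\Omega_j(x)=\sup_y\frac{\sqrt{t_j}\,|w(t_j,y)|}{(1+|y-x|/\sqrt{t_j})^3}\le1,
\]
and let $a_j=\E\Omega_j(S_{t_j})$ for $j\in\mathcal J$.

The inequality $|w(t_j+s,\cdot)|\le P_s|w(t_j,\cdot)|$ gives the same weighted bound at times up to $16t_j$. Combining it with \eqref{wlip}, for $2t_j\le t\le16t_j$ we get
\begin{equation}\label{weighted}
|w(t,y)|+2^j|w_x(t,y)|\le C2^{-j}\Omega_j(x)(1+2^{-j}|y-x|)^3 .
\end{equation}
Here $|w_x|$ denotes the pointwise Lipschitz constant. We also have
\begin{equation}\label{shift}
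\E\Omega_j(S_k)\le Ca_j,\qquad j\in\mathcal J,\quad k\le16t_j .
\end{equation}
Indeed, $\Omega_j(x)\le\Omega_j(x')(1+2^{-j}|x-x'|)^3$. By Rosenthal's inequality and $2^j\ge m$, the third moment of $2^{-j}|S_k-S_{t_j}|$, given the earlier position, is bounded. This proves \eqref{shift} for $k\le t_j$. For $k>t_j$, use that $|S_k-S_{t_j}|\le C2^j$ with conditional probability at least $1/2$.

\begin{lemma}\label{maximal}
$\sum_{j\in\mathcal J}a_j\le CN^\theta$.
\end{lemma}
\begin{proof}
Fix $j\in\mathcal J$ and $\kappa\in(0,1)$. Put $\rho=\sqrt{t_j}$, $p=3/\bg\le1/2$, and
\[
f(y)=\rho\inf_{|z-y|\le\kappa\rho}|w(t_j,z)|\le1,\qquad M(x)=\sup_yf(y)(1+|y-x|/\rho)^{-3}.
\]
By \eqref{weighted} with index $j-1$, we have $\Omega_j\le M+C\kappa\Omega_{j-1}$, with $C$ independent of $\kappa$.

Let $\ell=\lceil t_jN^{2\bg}\rceil$, and condition on $\F_{t_j+\ell}$. Let $x_0=S_{t_j+\ell}$, let $\nu$ be the conditional law of $S_{t_j}$, and set $\mathcal E=\rho^2\int w(t_j,\cdot)^2d\nu$.

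Suppose $M(x)>\lambda\ge1/N$. Then $f(y)(\rho/r)^3>\lambda$ for some $y$, where $r=\rho+|y-x|$. Thus $r\le\rho N$. Since $f\le1$ and $\bg\ge6$, we also have $f(y)^2(\rho/r)^{\bg}\ge\lambda^{1/p}$. Write $B(y,r)=[y-r,y+r]$. Lemma \ref{doubling}, with inner radius $\kappa\rho$, now gives
\[
\lambda^{1/p}\nu(B(y,5r))\le C_\kappa\Big[\rho^2\int_{B(y,\kappa\rho)}w(t_j,\cdot)^2d\nu+N^{-2\bg-2}\Big].
\]
The set $\{|x-x_0|>N\sqrt\ell\}$ has $\nu$-measure at most $N^{-2}$. By Vitali's lemma, the rest of $\{M>\lambda\}$ is covered by the fivefold enlargements of a disjoint family of the intervals $B(y,r)$. As $r\ge\rho$, this family has at most $CN^{\bg+1}$ members. Therefore
\[
\nu(M>\lambda)\le C_\kappa\lambda^{-1/p}(\mathcal E+N^{-\bg})+N^{-2}.
\]
Integrating the minimum of this bound and $1$ over $\lambda$ gives $\int M\,d\nu\le C_\kappa(\mathcal E^p+1/N)$. By Jensen's inequality and \eqref{shift},
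\[
a_j\le C_\kappa(\mathcal E_j^p+1/N)+C\kappa a_{j-1},
\]
where $a_{j-1}$ is read as $1$ for the least $j\in\mathcal J$. Fix $\kappa$ with $C\kappa\le1/2$ and sum over $j$. H\"older's inequality gives $\sum_{\mathcal J}\mathcal E_j^p\le CN^{1-p}=CN^\theta$.
\end{proof}

\section{Proof of the upper bound}\label{upper}

\subsection{Positive lower variance}
For an optimal walk and for the greedy walk, respectively, telescoping gives
\begin{align*}
T^n\phi(0)-u(n,0)&=-\E\sum_kg_k\le\E\sum_kD_k(S_{k+1}),\\
u(n,0)-T^n\phi(0)&\le\E\sum_kg_k\le\E\sum_kD_k(S_{k+1}).
\end{align*}
By \eqref{song} and \eqref{crude}, both walks are nearly optimal. So it suffices to show that $\E\sum_kD_k(S_{k+1})\le CmN^\theta$ for every nearly optimal walk. We claim that
\begin{equation}\label{defect}
D_k(x)\le Cm\sum_{i\ge j}4^{-i}\Omega_i(x),\qquad 4^{j+1}\le k<4^{j+2}.
\end{equation}
The time increment in $D_k$ is at most $C4^{-j}\Omega_j(x)$, by \eqref{wlip} and the weighted bound on $w$. For the other term, let $R(y)$ be the second-order Taylor remainder of $u(k,\cdot)$ at $x$, and let $r=|y-x|$. We must show that
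\[
|R(y)|\le Cr^3\sum_{i\ge j}4^{-i}\Omega_i(x).
\]
If $r^2\le k$, this follows from \eqref{weighted}. If $r^2>k$, we compare with time $r^2$:
\begin{align*}
|R(y)|\le{}&|u(r^2,y)-u(r^2,x)-u_x(r^2,x)(y-x)|+r^2|u_{xx}(k,x)|\\
&+\int_k^{r^2}\big(|w(t,y)|+|w(t,x)|+r|w_x(t,x)|\big)\,dt .
\end{align*}
By \eqref{weighted}, the part of the integral over $[4^{i+1},4^{i+2}]$ is at most $Cr^34^{-i}\Omega_i(x)$. The first two terms obey the same bound, with $4^i\asymp r^2$ and with $i=j$ respectively. This proves \eqref{defect}.

By \eqref{crude}, the steps with $k\le16m^2N^{4\bg+6}$ contribute at most $Cm\log N$. For the others use \eqref{defect}, with \eqref{shift} when $i\in\mathcal J$ and with $\Omega_i\le1$ otherwise. Only $O(\log N)$ indices $i$ beyond $\mathcal J$ have $4^i\le n$, and the larger ones contribute a geometric series. Hence, by Lemma \ref{maximal},
\[
\E\sum_kD_k(S_{k+1})\le Cm\Big(\log N+\sum_{i\in\mathcal J}a_i\Big)\le CmN^\theta .
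\]
This proves \eqref{goal} for $\alpha>0$.

\subsection{Zero lower variance}
Now $\alpha=0$, so $\delta_0\in\Theta$ and $w\ge0$. As in Lindeberg arguments for martingales \cite{Bolthausen}, we measure time by accumulated variance. We run this clock slightly too fast or too slow, which produces a multiple of $w$ that absorbs the error.

\medskip\noindent\emph{Step 1: the one-step error.}
Let $p_t(y)=\frac1{2\sqrt t}(1+|y|/\sqrt t)^{-2}$, a probability density, and set
\[
A(t,x)=t^{-1/2}\big(p_t*w(t/4,\cdot)\big)(x)\le C/t .
\]
For $t\ge4$, $t\le s\le t+2$ and $R>0$,
\begin{equation}\label{Abound}
|w(s,x)-w(t,x)|\le CA(t,x),\qquad \int_{-R}^R|w(t,x+y)-w(t,x)|\,dy\le CR^2A(t,x).
\end{equation}
Indeed, $w(r,\cdot)\le H_{r-t/4}w(t/4,\cdot)$ shows that $w\le C\sqrt t\,A(t,x)$ on $\Cy(s,x)$. So \eqref{wlip} gives the first bound, and the second for $R\le\sqrt t$. For $R>\sqrt t$, use $H_{3t/4}\mathbf 1_{[-R,R]}\le CR^2t^{-1/2}p_t$.

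For $Y$ with law $\mu\in\Theta$, put $K(y)=\E(Y-y)^+$ for $y\ge0$ and $K(y)=\E(y-Y)^+$ for $y<0$. Then
\[
\E v(x+Y)-v(x)=\int K(y)v''(x+y)\,dy,\qquad \int K=\sigma_\mu^2/2,\qquad \int|y|K\le m/6,
\]
whenever $v$ is Lipschitz and $v''$ is a measure bounded above. Also $K(y)\le\E[|Y|;|Y|\ge|y|]$. So $u_{xx}\le2w$ and \eqref{Abound} give, for $0\le\Delta\le2$,
\begin{equation}\label{stepup}
\E u(t,x+Y)-u(t+\Delta,x)\le(\sigma_\mu^2-\Delta)w(t,x)+C_1mA(t,x).
\end{equation}

There is also a reverse inequality. Let $x$ lie in a component $I$ of $\{u(t,\cdot)>\phi\}$, at distance $d$ from its complement, and put $\psi(d)=\E(|Y|-d)^+$. Then
\begin{equation}\label{stepdown}
\E u(t,x+Y)-u(t+\Delta,x)\ge(\sigma_\mu^2-\Delta)w(t,x)-C_1mA(t,x)-2\psi(d).
\end{equation}
To see this, let $v$ be the $C^1$ extension of $u(t,\cdot)|_I$ that is affine outside $I$. Then $v''=2w\mathbf 1_I$ and $|v-u(t,\cdot)|\le2\dist(\cdot,I)$. Since $w$ vanishes at the endpoints of $I$, we have $w(t,x)\le CA(t,x)|y|$ whenever $x+y\notin I$. So the second bound in \eqref{Abound} also holds for $w\mathbf 1_I$, and \eqref{stepdown} follows. Fix $C_1\ge1$ and put $\bm=8C_1m$.

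\medskip\noindent\emph{Step 2: a bounded corrector.}
Let $f(t,x)=A(t,x)-2t^{-1/2}w(t,x)$ and $V(t,\cdot)=\int_0^tH_{t-r}f(r,\cdot)\,dr$. Substituting $r=4s$ in the first part of $f$,
\[
V(t,\cdot)=2\int_0^{t/4}s^{-1/2}H_{t-4s}\big(p_{4s}*w(s,\cdot)\big)ds-2\int_0^ts^{-1/2}H_{t-s}w(s,\cdot)\,ds .
\]
For $s\le t/8$, the kernels of $H_{t-4s}(p_{4s}*\cdot)$ and $H_{t-s}$ differ by at most $C(s/t)^{1/4}$ in $L^1$. Since $w(s,\cdot)\le s^{-1/2}$, it follows that $|V|\le C$.

We have $V_t-\frac12V_{xx}=f$. On times comparable to $t$, we have $|f|\le C/t$, and by \eqref{wlip} the parabolic Lipschitz constant of $f$ is at most $Ct^{-3/2}$. By interior Schauder estimates, $V_t$ and $V_{xx}$ are $O(1/t)$, with parabolic $\frac12$-H\"older seminorms $O(t^{-5/4})$. Also $\E|Y|^{5/2}\le\sqrt m$. So if $t\ge4\bm^2$ and $|\Delta-\sigma_\mu^2|\le\bm/\sqrt t$ with $\Delta\ge0$,
\begin{equation}\label{Vstep}
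\E V(t,x+Y)-V(t+\Delta,x)=-\sigma_\mu^2f(t,x)+O\big(\sqrt m\,t^{-5/4}+mt^{-3/2}\big).
\end{equation}

\medskip\noindent\emph{Step 3: $T^n\phi(0)\le u(n,0)+Cm$.}
Given any walk, define a predictable clock by
\[
\tau_n-2\bm\sqrt{\tau_n}=n+\bm^2,\qquad \tau_k=\tau_{k+1}-\sigma_k^2\big(1+\bm/\sqrt{\tau_{k+1}}\big).
\]
By convexity, $\tau-2\bm\sqrt\tau$ decreases by at most $\sigma_k^2$ at step $k$. Hence
\begin{equation}\label{clock}
\tau_k\ge4\bm^2,\qquad \tau_k\ge\bm^2+k+\sum_{k\le i<n}(1-\sigma_i^2).
\end{equation}
Call step $k$ \emph{slow} if $\sigma_k^2<1/2$. By \eqref{clock}, every $\tau_k$ is at least half the total number of slow steps. So $\sum_{\rm slow}1/\tau_k\le2$.

Evaluate $w,A,f$ at $(\tau_k,S_{k+1})$. By \eqref{stepup} and the choice of $\bm$,
\begin{align*}
\E[u(\tau_k,S_k)\mid\F_{k+1}]-u(\tau_{k+1},S_{k+1})
&\le-\tfrac12\sigma_k^2\bm\,\tau_k^{-1/2}w+C_1mA\\
&\le2C_1m\sigma_k^2f+Cm\tau_k^{-1}\mathbf 1_{\{k\text{ slow}\}} .
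\end{align*}
Summing \eqref{Vstep}, with $\tau_k\ge\bm^2+k$ and $|V|\le C$, gives $|\E\sum_k\sigma_k^2f|\le C$. Since $\phi\le u$ and $\sqrt{\tau_n}\le\sqrt n+3\bm$, we conclude from \eqref{sqrt} that
\[
\E\phi(S_0)\le u(\tau_n,0)+Cm\le u(n,0)+Cm .
\]

\medskip\noindent\emph{Step 4: $T^n\phi(0)\ge u(n,0)-Cm$.}
We may assume $n\ge(10\bm)^2$. Fix $\mu\in\Theta$ of variance $1$, and use the clock
\[
\tau_n+4\bm\sqrt{\tau_n}=n,\qquad \tau_k=\tau_{k+1}-\big(1-\bm/\sqrt{\tau_{k+1}}\big).
\]
While $\tau_{k+1}\ge5\bm^2$, the clock decreases by at least $1/2$ per step and, by concavity, $\tau+4\bm\sqrt\tau$ decreases by at least $1$. So the clock falls below $5\bm^2$ within $n$ steps. Also $\sqrt{\tau_n}\ge\sqrt n-2\bm$.

Construct a walk as follows, where stopping means using $\delta_0$ from then on. At $S_{k+1}$, stop if $\tau_{k+1}<5\bm^2$. Otherwise let $d_k$ be the distance from $S_{k+1}$ to the contact set $\{u(\tau_k,\cdot)=\phi\}$, and stop if $d_k\le13m$. Otherwise take a step with law $\mu$, and stop if it leaves the component $I_k$ of $\{u(\tau_k,\cdot)>\phi\}$ containing $S_{k+1}$.

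At a stop of the first two kinds, $u-\phi\le Cm$. At a stop of the third kind, $u-\phi\le2(|Y_k|-d_k)^+$. By \eqref{stepdown}, each step taken increases $u$ in conditional mean by at least $-C_1mf-2\psi(d_k)$. Summing \eqref{Vstep} as before,
\[
\E\phi(S_0)\ge u(n,0)-Cm-4\,\E\sum_k\psi(d_k),
\]
where the sum runs over the steps taken. It remains to bound this sum. This is an overshoot estimate in the spirit of Lorden \cite{Lorden}, but for a moving boundary.

Define a concave increasing function $U$ by $U(0)=0$, $U'(\infty)=0$ and $U''(z)=-3\psi(z/2)\mathbf 1_{\{z\ge12m\}}$. Then
\[
U'(0)=3\E\big[((|Y|-6m)^+)^2\big]\le\tfrac12,\qquad U(\infty)\le12\int_0^\infty s\psi(s)\,ds\le2m .
\]
We have $\int_{-m}^mK\ge1/3$ and $\psi$ is nonincreasing. Hence $\E U(e-Y)-U(e)\le-\psi(e)$ for $13m\le e\le\infty$.

Let $e_k$ be the distance from $S_{k+1}$ to the right endpoint of $I_k$. The contact set grows as the clock decreases, so $e_{k-1}\le e_k-Y_k$. After the last step taken, $U(e_k-Y_k)\ge-\frac12(Y_k-e_k)^+$. Telescoping gives
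\[
\E\sum_k\psi(e_k)\le2m+\tfrac12\E\sum_k\psi(e_k).
\]
The same argument applies to the left endpoint, so $\E\sum_k\psi(d_k)\le8m$. This completes the proof of Theorem \ref{main}(i).

\section{Proof of the lower bound}

For $\alpha=0$, take $\Theta=\{\delta_0,\frac12(\delta_{-1}+\delta_1)\}$ and $\phi=\dist(\cdot,\Z)$. Then $T^n\phi(0)=0$, while $u(n,0)\ge H_n\phi(0)\ge c$.

For $\alpha>0$, let $\Theta$ be the weakly compact set of all centered laws with variance in $[\alpha,1]$ and third absolute moment at most $3$. Let $(X_i)$ be the corresponding i.i.d.\ sequence on the canonical product space. For each large $n$ we construct a bounded $\phi$ with $\Lip(\phi)\le C$ and $T^n\phi(0)-u(n,0)\ge cN^\theta$. Rescaling then gives Theorem \ref{main}(ii).

\subsection{The gain from a rare jump}
The law of each $M_1$ in the martingale representation lies in $\Theta$, because $\E|M_1|^3\le\E|B_1|^3<1.6$. Therefore
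\[
\Gamma_k:=T[u(k,\cdot)]-u(k+1,\cdot)\ge0 .
\]
From now on $S$ is the greedy walk. Then $u(k,S_k)$ is a submartingale, and
\begin{equation}\label{gainsum}
T^n\phi(0)-u(n,0)\ge\sum_k\E\Gamma_k(S_{k+1}).
\end{equation}

\begin{lemma}\label{jump}
Let $y_-\le x\le y_+=y_-+r$, with $r\ge2$ and $1\le k\le r^2$, and let $\ell$ be affine. Suppose that $u(k,y_\pm)\ge\ell(y_\pm)+H$, and that $|u-\ell|\le H'$ on $\Cy(t,x)$ for all $t\in[k,k+2]$. Then
\[
\Gamma_k(x)\ge r^{-3}\big(H-CH'r^2/k\big).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the centered law on $\{y_--x,y_+-x\}$, and let $v\le r^2/4$ be its variance. Put $p=r^{-3}$ and $s=(1-pv)/(1-p)$. For any admissible martingale $M$, the mixture $(1-p)\operatorname{Law}(M_s)+p\pi$ lies in $\Theta$. Hence
\[
\Gamma_k(x)\ge(1-p)\big(u(k+s,x)-u(k+1,x)\big)+p\Big(\int u(k,x+y)\,\pi(dy)-u(k+1,x)\Big).
\]
The last bracket is at least $H-H'$. Finally $|s-1|\le Cpr^2$, and $|w(t,x)|\le CH'/k$ on $[k,k+2]$ by \eqref{affine}.
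\end{proof}

Both constructions use a large odd integer $\Lambda$, a small $\delta\ge1/N$, and the scales
\[
\rho_j=\lfloor n^{1/8}\rfloor\Lambda^j,\qquad r_j=\rho_j/\delta,\qquad 1\le j\le J:=\lfloor N/(8\log\Lambda)\rfloor .
\]
The \emph{$j$th window} is the set of integers $k\in[c_1\rho_j^2,2c_1\rho_j^2]$, where $c_1$ is a small constant and $c_1\Lambda^2\ge2$. These windows are disjoint.

The function $q(t,x)=t^{-\alpha/2}e^{-x^2/2t}$ satisfies $q_t\ge G(q_{xx})$, and so do sums of its translates. Consider a cutoff equal to $1$ within distance $\eta r_i$ of $r_i\Z$, and supported within twice that distance. It is dominated by $C(\eta r_i)^\alpha\sum_{y\in r_i\Z}q(\eta^2r_i^2,\cdot-y)$. Applying \eqref{transfer} over $\lceil r_i^2\rceil$ steps gives
\begin{equation}\label{near}
\PP\big(\dist(S_k,r_i\Z)\le\eta r_i\big)\le C\eta^\alpha,\qquad \eta\ge\delta,\quad k\le n/2,\quad i\le J .
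\end{equation}

\subsection{The bound $\sqrt{\log n}$}
We use a stopped lacunary series of the kind familiar from the Zygmund class. The constants are chosen in the order $c_1,\delta,c_0$, with $\Lambda=\delta^{-3}$ and $\varepsilon=c_0/\sqrt N$. Let $\zeta$ be smooth and supported in $[-1,1]$, with $0\le\zeta\le1=\zeta(0)$. Set $\phi_{J+1}=0$,
\[
\phi_j(x)=\phi_{j+1}(x)+\varepsilon\rho_j\sum_{y\in r_j\Z,\ |\phi_{j+1}'(y)|\le1}\zeta\Big(\frac{x-y}{\rho_j}\Big),
\]
and $\phi=\phi_1$. By induction, $|\phi_j''|\le C\varepsilon/\rho_j$ and $\Lip(\phi_j)\le1+C\varepsilon$. Also $|\phi-\phi_j|\le C\varepsilon\rho_{j-1}$, so
\begin{equation}\label{approx}
|u(t,\cdot)-\phi_j|\le C\varepsilon(\rho_{j-1}+t/\rho_j),\qquad 1\le j\le J+1 .
\end{equation}
By \eqref{affine}, it follows that $|u_{xx}(t,\cdot)|\le C\varepsilon/\sqrt t$ for $t\ge\rho_0^2$, and that $u_x(n,0)=o(1)$. Likewise $u_x(k+1,\cdot)-\phi_{j+1}'=o(1)$, uniformly for $k$ in the $j$th window.

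We first control the slope along the walk. Take $h=n^{1/16}$ and $k\ge\rho_0^2$. The forward and backward difference quotients of $u(k,\cdot)$ at $S_k$, with step $h$, both equal $u_x(k,S_k)+o(1)$. Since $g_k\le0$, inequality \eqref{super} bounds the total drift of the forward quotient from above by $CN/h=o(1)$. By symmetry, the total drift of the backward quotient is at least $-o(1)$. Their martingale parts have variance at most $\sum_kC\varepsilon^2/k\le Cc_0^2$. So for small $c_0$,
\[
\PP\big(|u_x(k,S_k)|>1/2\big)\le1/4 .
\]

Let $k$ lie in the $j$th window and let $x=S_{k+1}$. By the last bound and \eqref{near}, for small $\delta$ we have, with probability at least $1/2$,
\[
|u_x(k+1,x)|\le1/2,\qquad \dist(x,r_j\Z)\ge\delta^{-1/2}\rho_j .
\]
On this event, the two neighbors $y_\pm\in r_j\Z$ of $x$ satisfy $|\phi_{j+1}'(y_\pm)|\le1/2+o(1)$. So both carry a bump. Let $\ell$ be the tangent to $\phi_{j+1}$ at $x$. On $[y_-,y_+]$ we have $|\phi_{j+1}-\ell|\le C\varepsilon\rho_j\delta$. Then \eqref{approx} gives $u(k,y_\pm)\ge\ell(y_\pm)+\varepsilon\rho_j/2$, for small $c_1$ and $\delta$.

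On the cylinders of Lemma \ref{jump}, the Gaussian tail bound for $M$ gives
\[
|u-\ell|\le|P_s\phi_{j+1}-\ell|+P_s(\phi_j-\phi_{j+1})+C\varepsilon\rho_{j-1}\le C\varepsilon\rho_j(\delta^3+e^{-c/\delta}),
\]
where $s$ is the time coordinate. Since $r_j^2/k\le\delta^{-2}/c_1$, that lemma yields $\Gamma_k(x)\ge\varepsilon\rho_j/(4r_j^3)$ for small $\delta$. Summing over the windows in \eqref{gainsum},
\[
T^n\phi(0)-u(n,0)\ge c\,\varepsilon\delta^3J\ge c\sqrt N .
\]
This proves (ii) when $\gamma\le6$.

\subsection{The bound $(\log n)^{1-3/\gamma}$}
Let $\gamma>6$. We hide narrow peaks inside wells. The greedy walk rarely enters a well, but it gains from the possibility of jumping onto a peak. The constants are chosen in the order $c_1,\Lambda,c_0$. Let $\delta=\Lambda^{-L}$, where $L$ is the least integer with $N\delta^\gamma\le c_0$. Then $r_j=\rho_{j+L}$ and $\delta\asymp N^{-1/\gamma}$.

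\medskip\noindent\emph{Step 1: the test function.}
Let $b(x)=\min\{1,(2-|x|)^+\}$, $s(x)=3(1-|x|/\eta)^+$ and $\omega_0=s-b$. For a small fixed $\eta=\eta(\alpha)$,
\begin{equation}\label{repel}
P_t\omega_0(x)\le0\qquad\text{if }t\ge1\text{ or }|x|\ge1 .
\end{equation}
Indeed, $P_ts\le C\eta^\alpha q(t+\eta^2,\cdot)$, and $\lP_tb\ge c$ on $[0,1]\times[-1,1]$. So $P_t\omega_0\le P_ts-\lP_tb\le0$ on $\{1\}\times[-1,1]$ and on $[0,1]\times\{\pm1\}$. The maximum principle in $|x|>1$, followed by monotonicity of $P_t$, gives \eqref{repel}.

For $j=J,J-1,\dots,1$ in turn, call $(j,y)$ a \emph{site} if $y\in r_j\Z$ and
\[
|y-y'|\ge3\rho_i+\sqrt{r_ir_j}\qquad\text{for every site }(i,y')\text{ with }i>j .
\]
For a profile $v$, write $v_{j,y}(x)=\rho_jv((x-y)/\rho_j)$. With sums over all sites, define
\[
\phi_0=\sum(\omega_0)_{j,y},\qquad \mathcal B=\sum b_{j,y},\qquad \phi=\phi_0-\mathcal B .
\]
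The supports belonging to different sites are disjoint. So $\phi$ is bounded, $\Lip(\phi)\le C$, $\phi\ge-2\mathcal B$, and $\phi(y)=\rho_j$ at each site $(j,y)$.

A site $(i,y)$ is \emph{active} at time $t$ if $\sqrt t<r_i$. Its \emph{zone} is then the interval
\[
|x-y|<3\rho_i+\tfrac14(r_i\sqrt t)^{1/2}.
\]
At each time, the zones of active sites are disjoint. Call $(t,x)$ \emph{clear} if $x$ lies in none of them.

\medskip\noindent\emph{Step 2: the value at clear points.}
We claim that if $(t,x)$ is clear, then
\begin{equation}\label{clear}
-C\delta^{1+\gamma}\sqrt t\le u(t,x)\le P_t\phi_0(x)\le0 .
\end{equation}
The upper bounds follow from \eqref{repel} and subadditivity. For the lower bound, use $-u(t,\cdot)\le\lP_t(2\mathcal B)$. For each site, set
\[
\Psi_{i,y}(t,x)=\begin{cases}
2P_tb_{i,y}(x),&t<\rho_i^2,\\
C_2\rho_i^{1+\gamma}\Phi(t+4\rho_i^2/\alpha,\,x-y),&\rho_i^2\le t<r_i^2,\\
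0,&t\ge r_i^2 .
\end{cases}
\]
We have $P_1b\le Ce^{-x^2/4}$. So by \eqref{Flow} we can choose $C_2$ such that the jump at $t=\rho_i^2$ is upward.

In the first stage, $\Psi_{i,y}\le C\rho_i\exp(-((|x-y|-2\rho_i)^+)^2/2t)$. In the second stage, $\Psi_{i,y}\le C\rho_i^{1+\gamma}t^{-\gamma/2}e^{-c|x-y|^2/t}$. Outside the zone, the Gaussian factor in either bound is at most $C(\sqrt t/r_i)^{\gamma+2}e^{-c|x-y|^2/r_i^2}$. Hence, outside the zone,
\begin{equation}\label{outside}
\Psi_{i,y}(t,x)\le C\delta^{1+\gamma}\,\frac t{r_i}\,e^{-c|x-y|^2/r_i^2}.
\end{equation}
In the second stage the same bound holds for $t(|\partial_t\Psi_{i,y}|+|\partial_x^2\Psi_{i,y}|)$. The sum of the right side of \eqref{outside} over all active sites is at most $C\delta^{1+\gamma}\sqrt t$.

Let $\Psi^*$ be the sum of the terms in their second stage. Each of these terms solves the $\lG$-equation, and a given $x$ lies in at most one zone. So between switching times,
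\[
\Psi^*_t-\lG(\Psi^*_{xx})\ge-C\delta^{1+\gamma}/\sqrt t .
\]
The terms in their first stage are handled by $\lP_t(f_1+f_2)\le\lP_tf_1+P_tf_2$ and the subadditivity of $P_t$. At $t=r_i^2$, the terms that are switched off have sum at most $C\rho_i^{1+\gamma}r_i^{-\gamma}=C\delta^{1+\gamma}r_i$. Comparison on successive time intervals now gives
\[
\lP_t(2\mathcal B)\le\sum\Psi_{i,y}(t,\cdot)+C\delta^{1+\gamma}\sqrt t .
\]
Together with \eqref{outside}, this proves \eqref{clear}.

\medskip\noindent\emph{Step 3: the walk avoids the wells.}
We show that for every $j$,
\begin{equation}\label{avoid}
\PP\big(|S_0-y|\le5\rho_j\text{ for some site }(j,y)\big)\le C\delta^\gamma .
\end{equation}
Fix a site $(j,y)$, and call $[y-r_j/2,y+r_j/2]$ its \emph{cell}. Every point of the cell is clear at time $r_j^2$. The endpoints of the cell are clear at all times $t\le r_j^2$: since $\Lambda$ is odd, they lie at distance $r_i/2$ from $r_i\Z$ for every $i\le j$.

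Let $\tau$ be the largest $k\le r_j^2$ for which $S_k$ is in the cell, if there is one. This is a stopping time. If $\tau=r_j^2$, put $x'=S_\tau$. Otherwise let $x'$ be the endpoint crossed in the step to $S_\tau$. Then $(\tau,x')$ is clear, and
\[
\xi:=|x'-S_\tau|\le Y^*:=\max_{k<r_j^2}|Y_k| .
\]
By \eqref{transfer}, the submartingale property and \eqref{clear},
\[
\E[\mathcal B(S_0)\mid\F_\tau]\le P_\tau\phi_0(S_\tau)+CN-u(\tau,S_\tau)\le C(\delta^\gamma\rho_j+N+\xi).
\]
We have $\mathcal B\ge\rho_j$ on $[y-\rho_j,y+\rho_j]$. Also $\sqrt\tau+|S_\tau-y|\ge r_j/4$ whenever $\xi\le\rho_j$. So Lemma \ref{doubling} gives
\[
\PP(|S_0-y|\le5\rho_j\mid\F_\tau)\le C\big(\delta^\gamma+(N+\xi)/\rho_j\big),
\]
a bound which is trivial when $\xi>\rho_j$.

Now sum over $y$. By Doob's inequality, the number of cells visited in the last $r_j^2$ steps is bounded in $L^2$. Moreover $\|Y^*\|_2\le(3r_j^2)^{1/3}=o(\delta^\gamma\rho_j)$ and $N=o(\delta^\gamma\rho_j)$. This proves \eqref{avoid}.

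\medskip\noindent\emph{Step 4: summing the gains.}
Let $k$ lie in the $j$th window. Call $x=S_{k+1}$ \emph{good} if both of the following hold:
\begin{itemize}
\item[(a)] $|x-y|\ge3\rho_i+\sqrt{r_ir_j}+r_j$ for every site $(i,y)$ with $i>j$;
\item[(b)] $\dist(x,r_i\Z)\ge3\rho_i+2(r_i\sqrt k)^{1/2}$ for $\max\{1,j-L\}\le i\le j$.
\end{itemize}
By \eqref{near}, the probability that (b) fails, or that (a) fails for some $i\le j+3L$, is at most
\[
C\big(L\delta^\alpha+c_1^{\alpha/4}+\Lambda^{-\alpha/2}\big).
\]
If (a) fails for a site with $i>j+3L$, then $|x-y|\le4\rho_i$. In that case $|S_0-y|\le5\rho_i$ with conditional probability at least $1/2$. By \eqref{avoid}, these failures have total probability at most $CJ\delta^\gamma\le Cc_0$. So, for suitable constants and large $n$, the point $x$ is good with probability at least $1/2$.

Suppose $x$ is good. By (a), its two neighbors $y_\pm\in r_j\Z$ are sites. By \eqref{sqrt}, $u(k,y_\pm)\ge\rho_j-C\sqrt k\ge\rho_j/2$ for small $c_1$. On the cylinders of Lemma \ref{jump}, sites with $i<j-L$ are inactive. So by (a) and (b) every point of these cylinders is clear, and $|u|\le C\delta^{1+\gamma}\rho_j$ there. Lemma \ref{jump}, with $\ell=0$, gives $\Gamma_k(x)\ge\rho_j/(4r_j^3)$ for large $n$. Finally, by \eqref{gainsum},
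\[
T^n\phi(0)-u(n,0)\ge cJ\delta^3\ge cN^{1-3/\gamma}.
\]
This completes the proof of Theorem \ref{main}. \ $\Box$

\section{Scope of the bound}
Theorem \ref{main} fixes the order in $n$ for every pair $\alpha\le\beta$, with no moment assumption beyond the third. Since $\theta\to1$ as $\alpha\downarrow0$, no power of $\log n$ below the first is valid for all positive lower variances. In that sense the bound of \cite{Song2026} has the best exponent that does not depend on $\beta/\alpha$.

Our constants are not explicit. Part (ii) is a worst-case statement: the sequence is fixed but the test depends on $n$, and a particular family $\Theta$ or a fixed test may converge faster. The proofs are one-dimensional and give no information on the Kolmogorov distance.

\end{document}
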